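\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\def\Mat{\text{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}

\def\calE{\mathcal{E}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}

\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{On the dimension of a space of matrices of constant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\thispagestyle{plain}
\maketitle

\begin{abstract}
Let $n \geq p>r \geq 1$, and let $\K$ be an algebraically closed field of characteristic $0$.
Westwick proved in 1987 that the greatest dimension of a linear subspace of $\Mat_{n,p}(\K)$ whose non-zero matrices
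all have rank $r$ lies between $n-r+1$ and $n+p-2r+1$. We show that it equals $n-r+1$ or $n-r+2$ as soon as
$n-r \geq \pi^2(p-r-1)^2-4$, however large $r$ may be. In terms of $n-r$ and $p-r$, the bound $n-r+2$ is optimal.
The main step locates the Chern roots of a globally generated vector bundle on a projective space,
by means of the hard Lefschetz theorem and total positivity.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is an algebraically closed field, and $\Mat_{n,p}(\K)$ is the space of $n \times p$ matrices over $\K$.
A linear subspace of $\Mat_{n,p}(\K)$ is said to have \emph{constant rank} $r$ when each of its non-zero matrices has rank $r$.
For $n \geq p \geq r \geq 1$, we write $\ell(n,p,r)$ for the greatest dimension of such a subspace, and we call
$p-r$ and $n-r$ the \emph{coranks}. Arguments of complex numbers are taken in $(-\pi,\pi]$.

Which ranks must occur in a linear space of matrices of given dimension? For spaces of small codimension,
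de Seguins Pazzis \cite{dSP} showed that they all do: over any field, a subspace of $\Mat_{n,p}(\K)$ of codimension
less than $n$ contains matrices of every rank in $\lcro 1,p\rcro$. He also found the greatest dimension of an affine
subspace in which the rank is bounded below.
The first threshold, from which \emph{two} non-zero ranks must occur, is governed by $\ell(n,p,r)$,
and computing this number is a long-standing open problem.
After Sylvester \cite{Sylvester} had brought Chern classes into the question, Westwick obtained the following estimates.

\begin{theo}[Westwick \cite{Westwick}]\label{west}
Let $\K=\C$ and $n \geq p \geq r \geq 2$. Then
$$n-r+1 \leq \ell(n,p,r) \leq n+p-2r+1.$$
The lower bound is attained if $n-r+1$ does not divide $(p-1)!/(r-1)!$.
\end{theo}

\noindent Later work has dealt with small ranks and small sizes \cite{EisenbudHarris,ElliaMenegatti},
with symmetric matrices \cite{IlicLandsberg}, and with the construction of examples \cite{WestwickEx}.
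As far as we know, when the two coranks are given and $r$ is arbitrary, the upper bound in Theorem \ref{west}
has never been improved. It exceeds the lower bound by $p-r$.

Our main result reduces this gap to $1$, uniformly in $r$, when one corank is large enough with respect to the other:

\begin{theo}\label{main}
Assume that $\K$ has characteristic $0$. Let $n \geq p>r \geq 1$ be integers such that
$$n-r \geq \pi^2(p-r-1)^2-4.$$
Then $\ell(n,p,r)$ equals $n-r+1$ or $n-r+2$.
\end{theo}

\noindent A stronger inequality yields the same conclusion in every characteristic:

\begin{theo}\label{anychar}
Let $n \geq p>r \geq 1$ be integers such that $n-r \geq \pi^2(p-r-1)^4-4$.
Then $\ell(n,p,r)$ equals $n-r+1$ or $n-r+2$.
\end{theo}

\noindent For $p-r=2$, both assumptions read $n-r \geq 6$. The value $n-r+2$ cannot be ruled out, because of
classical examples whose construction we will recall:

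\begin{prop}\label{examples}
One has $\ell(n,p,r) \geq n-r+1$ whenever $n \geq p \geq r \geq 1$.
If moreover $p>r$ and $n=2r-1$, then $\ell(n,p,r) \geq n-r+2$.
\end{prop}

\noindent This gives the exact solution of the extremal problem in which only the coranks are prescribed:

\begin{cor}\label{exact}
Assume that $\K$ has characteristic $0$, and let $k \geq c \geq 1$ be integers with $k \geq \pi^2(c-1)^2-4$.
Then the greatest dimension of a space of matrices of constant non-zero rank with coranks $c$ and $k$ is $k+2$.
\end{cor}

\noindent For comparison, Theorem \ref{west} gives the bound $k+c+1$.

These results do not settle the whole problem. They give nothing new for square matrices (see Remark \ref{limit}),
and they do not decide, for each individual $r$, which of the two values is the right one.

\vskip 2mm
The proofs start from the identity between Chern classes used by Sylvester and Westwick.
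Instead of extracting divisibility conditions from it, we study the position of the Chern roots in the complex plane.
If the space is too large, Jensen's theorem on critical points forces one root to be far from the real axis.
On the other hand, the hard Lefschetz theorem confines all the roots to a narrow sector (Theorem \ref{sector}).

Several ideas in that second step are borrowed. Applying the hard Lefschetz theorem to a projective bundle
is the method of Bloch and Gieseker \cite{BlochGieseker}. The link between Lefschetz properties of algebras with
two generators and totally positive Toeplitz matrices is due to Macias Marques, McDaniel and Seceleanu \cite{MMS}.
The passage from positive minors to a sector is Schoenberg's \cite{Schoenberg}.
For bundles of rank $2$, the sector already follows from the positivity of Segre classes,
an argument that appears in the study of subvarieties of codimension $2$ \cite{HolmeSchneider}.

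\section{Proofs of the main results}

\subsection{Proof of Proposition \ref{examples} and Corollary \ref{exact}}

Multiplication by a non-zero polynomial of degree at most $n-r$ maps the polynomials of degree less than $r$
injectively into those of degree less than $n$. This yields an $(n-r+1)$-dimensional subspace of $\Mat_{n,r}(\K)$
of constant rank $r$. Adding $p-r$ zero columns proves the first claim of Proposition \ref{examples}.

Assume now that $p>r$ and $n=2r-1$. For $x=(x_0,\dots,x_r)$ and $y=(y_0,\dots,y_r)$ in $\K^{r+1}$, set
$$\varphi(x,y):=\Bigl(\;\sum_{i<j,\; i+j=s} (x_iy_j-x_jy_i)\Bigr)_{1 \leq s \leq 2r-1} \in \K^n.$$
Let $x$ and $y$ be linearly independent. Changing the basis of the plane they span multiplies $\varphi(x,y)$
by a non-zero scalar, so we may assume that the last non-zero entries of $x$ and $y$ have respective indices $i<j$.
The entry of index $i+j$ in $\varphi(x,y)$ is then $x_iy_j \neq 0$.
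Hence, for $x \neq 0$, the linear map $\varphi(x,-)$ has kernel $\K x$ and rank $r$.
These maps form a space of dimension $r+1=n-r+2$, and we conclude by adding $p-r-1$ zero columns.

\vskip 2mm
\noindent In Corollary \ref{exact}, the upper bound is given by Theorem \ref{main}.
The example we have just built, taken with $r=k+1$ and $p=r+c$, shows that it is attained.

\subsection{Proof of Theorem \ref{main}}\label{reduction}

Only the upper bound remains to be proven. For the time being, the characteristic of $\K$ is arbitrary.
Set $c:=p-r$ and $k:=n-r$, so that $1 \leq c \leq k$, and assume that $\ell(n,p,r) \geq k+3$.
We can then choose a subspace $V$ of $\Mat_{n,p}(\K)$ of constant rank $r$ and of dimension exactly $k+3$.
Its lines form a projective space $\PP^N$, with
$$N:=k+2.$$
The transposes of the matrices of $V$ define a morphism $\calO(-1)^n \rightarrow \calO^p$ of rank $r$ at every point
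of $\PP^N$. We obtain an exact sequence of vector bundles
$$0 \longrightarrow \calN \longrightarrow \calO(-1)^n \longrightarrow \calO^p \longrightarrow \calE \longrightarrow 0,$$
in which $\calN$ has rank $k$, and $\calE$ is globally generated of rank $c \leq N$.

Let $H$ be the hyperplane class. In the ring $\Z[H]/(H^{N+1})$, the total Chern class of $\calE$ reads $Q(H)$
for a unique $Q \in \Z[t]$ of degree at most $c$. We factor it over $\C$ as
$$Q(t)=\prod_{i=1}^c (1+\alpha_i t),$$
and we call the complex numbers $\alpha_1,\dots,\alpha_c$, some of which may be zero, the \emph{Chern roots} of $\calE$.
By the Whitney formula, the total Chern class of $\calN$ is $F(H)$, where
$$F(t):=(1-t)^n\,Q(t).$$
Since $\calN$ has rank $k$ and $N=k+2$, the coefficients of $t^{k+1}$ and $t^{k+2}$ in $F$ vanish.
Besides, $F(0)=1$ and $\deg F \geq n>k$.
It is classical that such a polynomial has non-real roots. The next lemma, which is the argument behind Jensen's ellipses
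(see \cite[\S 7]{Marden}), quantifies this.

\begin{lemma}\label{gap}
Let $F \in \R[t]$ and $k \geq 0$. Assume that $F(0) \neq 0$, that $\deg F>k$, and that the coefficients of $t^{k+1}$ and $t^{k+2}$
in $F$ vanish. Then $F$ has a non-real root $z$ such that $|z|^2 \leq (k+2)(\im z)^2$.
\end{lemma}

\begin{proof}
For $s \geq 1$, say that a polynomial has property $(P_s)$ when it has a non-real root $x+iy$ with $x^2 \leq s\,y^2$.

Let $f \in \R[t]$ be non-constant. We claim that if $f'$ has $(P_s)$, then $f$ has $(P_{s+1})$.
Let indeed $w=u+iv$ be a non-real root of $f'$ with $u^2 \leq s\,v^2$.
By Jensen's theorem, $f$ has a non-real root $z=x+iy$ such that
$$(u-x)^2+v^2 \leq y^2.$$
Let us recall why. If $f(w)=0$, take $z=w$. Otherwise, summing with multiplicities over the real roots $\rho$
of $f$ and over its roots $z=x+iy$ with $y>0$, one finds
$$0=-\frac{1}{v}\,\im \frac{f'(w)}{f(w)}=\sum_{\rho}\frac{1}{|w-\rho|^2}
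+2\sum_{z}\frac{(u-x)^2+v^2-y^2}{|w-z|^2\,|w-\overline{z}|^2},$$
and the terms on the right cannot all be positive. The Cauchy--Schwarz inequality now gives
$$|x| \leq \sqrt{s}\,|v|+|x-u| \leq \sqrt{s+1}\,\sqrt{v^2+(x-u)^2} \leq \sqrt{s+1}\,|y|,$$
as claimed.

Let $j$ be the greatest integer in $\lcro 0,k\rcro$ for which the coefficient of $t^j$ in $F$ is non-zero, and set $G:=F^{(j)}$.
Then $G$ is non-constant, $G(0) \neq 0$ and $G'(0)=G''(0)=0$. Summing over the roots of $G$, we get
$$\sum_z z^{-2}=-(G'/G)'(0)=0.$$
Hence $\re(z^{-2}) \leq 0$ for some root $z$, which means that $G$ has $(P_1)$.
Applying the claim $j$ times, we see that $F$ has $(P_{j+1})$, and therefore $(P_{k+1})$.
\end{proof}

The non-real roots of our polynomial $F$ are of the form $-1/\alpha_i$. Thus $\calE$ has a non-real Chern root $\alpha$,
which forces $c \geq 2$, and this root may be chosen so that
\begin{equation}\label{far}
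|\arg \alpha| \geq |\sin(\arg \alpha)| \geq \frac{1}{\sqrt{N}}\cdot
\end{equation}

Assume now that $\K$ has characteristic $0$. The entries of a basis of $V$ lie in a countable algebraically closed
subfield of $\K$, which embeds in $\C$. By the Nullstellensatz, having constant rank $r$ is preserved under extensions of
algebraically closed fields. We may therefore take $\K=\C$, and use the following result.

\begin{theo}[Sector theorem]\label{sector}
Let $\calE$ be a globally generated vector bundle of rank $c$ on the complex projective space $\PP^N$, with $2 \leq c \leq N$.
Then every non-zero Chern root $\alpha$ of $\calE$ satisfies
$$|\arg \alpha| \leq \frac{(c-1)\,\pi}{N+1}\cdot$$
\end{theo}

\noindent Combining this with \eqref{far} yields
$$\pi^2(c-1)^2 \geq \frac{(N+1)^2}{N}>N+2=k+4,$$
in contradiction with the assumption of Theorem \ref{main}. It only remains to prove the sector theorem.

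\subsection{Proof of Theorem \ref{sector}}

Let $\beta=(\beta_1,\dots,\beta_c)$ be the list of roots of a monic real polynomial of degree $c$.
We write $e_j$, $h_j$ and $s_\lambda$ for the values at $\beta$ of the elementary symmetric, complete symmetric
and Schur polynomials, with $h_j=0$ for $j<0$. These are real numbers. We will use three standard facts
\cite[Chapter I, \S\S 2--3]{Macdonald}. First,
\begin{equation}\label{rec}
\sum_{i=0}^c (-1)^i e_i\,h_{j-i}=0 \quad \text{for every $j \geq 1$.}
\end{equation}
Next, for $0 \leq j_1<\dots<j_i$, the Jacobi--Trudi formula reads
\begin{equation}\label{JT}
\det\bigl(h_{j_v-u+1}\bigr)_{1 \leq u,v \leq i}=s_\lambda, \quad \text{where $\lambda=(j_i-i+1,\dots,j_2-1,j_1)$.}
\end{equation}
Finally, if $\lambda$ has at most $c$ parts, then
\begin{equation}\label{factor}
s_\lambda=e_c^{\lambda_c}\,s_\mu, \quad \text{where $\mu=(\lambda_1-\lambda_c,\dots,\lambda_{c-1}-\lambda_c)$.}
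\end{equation}

The following lemma is a version of Schoenberg's theorem \cite{Schoenberg}. We include its short proof.

\begin{lemma}\label{schoenberg}
Let $c \geq 2$ and $a \geq 1$. Assume that $e_c>0$, and that $s_\mu>0$ for every partition $\mu$
with at most $c-1$ parts and with $\mu_1 \leq a$. Then
$$\forall i \in \lcro 1,c\rcro, \quad |\arg \beta_i| \leq \frac{(c-1)\,\pi}{a+c-1}\cdot$$
\end{lemma}

\begin{proof}
Set $L:=a+c-1$, and consider the matrix $B:=(h_{j-u+1})$, with rows indexed by $u \in \lcro 1,c\rcro$ and
columns by $j \in \lcro 0,L\rcro$. By \eqref{JT} and \eqref{factor}, all its $c \times c$ minors are positive.

Let $S$ be the $c$-dimensional space of real sequences $(x_0,\dots,x_L)$ such that
$\sum_{i=0}^c (-1)^i e_i\,x_{j-i}=0$ for all $j \in \lcro c,L\rcro$.
By \eqref{rec}, the rows of $B$ belong to $S$, so they form a basis of it.
No sequence of $S$ has $c+1$ non-zero terms $x_{j_0},\dots,x_{j_c}$ of alternating signs, with $j_0<\dots<j_c$.
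Indeed, add such a sequence to $B$ as an extra row. The minor on the columns $j_0,\dots,j_c$ must vanish,
yet its expansion along the new row is a sum of non-zero terms of the same sign.

No $\beta_i$ is zero, since $e_c>0$. If the conclusion fails, then, after conjugating if necessary, some $\beta_i$ has
modulus $\rho>0$ and argument $\theta \in (0,\pi]$ with $L\theta>(c-1)\pi$.
Choose $\delta \in (0,\pi)$ such that $L\theta-\delta>(c-1)\pi$ and that none of the numbers
$j\theta-\delta$, for $j \in \lcro 0,L\rcro$, is a multiple of $\pi$.
These numbers start in $(-\pi,0)$ and increase by steps of at most $\pi$, so they visit each one of the $c+1$ intervals
$$(-\pi,0),\;(0,\pi),\;\dots,\;\bigl((c-1)\pi,c\pi\bigr).$$
The sequence $x_j:=\rho^j \sin(j\theta-\delta)$ belongs to $S$, and it has $c+1$ non-zero terms of alternating signs.
This is a contradiction.
\end{proof}

The positivity theorem of Fulton and Lazarsfeld \cite{FultonLazarsfeld} only controls partitions of size at most $N$,
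since the other Schur classes vanish on $\PP^N$. The key point is that the \emph{numbers} $s_\lambda$ remain positive
for much larger partitions.

\begin{prop}\label{positive}
Let $\calE$ be as in Theorem \ref{sector}, with Chern roots $\alpha_1,\dots,\alpha_c$.
Let $\varepsilon>0$ be a real number, and set $\beta:=(\alpha_1+\varepsilon,\dots,\alpha_c+\varepsilon)$.
Then, for every $i \in \lcro 1,c\rcro$, one has $s_\lambda>0$ for every partition $\lambda$
with at most $i$ parts and with $\lambda_1 \leq N+1-i$.
\end{prop}

\begin{proof}
We start with the rectangular partitions. Let $i \in \lcro 1,c\rcro$ and $a \in \lcro 0,N+1-i\rcro$,
and write $(a^i)$ for the partition with $i$ parts equal to $a$.
Set $m:=a+i-1 \leq N$, and choose a linear subspace $\PP^m \subset \PP^N$.
Let $X$ be the variety of one-dimensional quotients of the fibres of $\calE$ over $\PP^m$.
It is smooth and projective, of dimension $d:=m+c-1$.
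Let $\xi$ be the first Chern class of the tautological quotient line bundle.
A finite generating family of sections of $\calE$ embeds $X$ in a product $\PP^m \times \PP^q$,
and the two hyperplane classes restrict to $H$ and $\xi$. Hence
$$\eta:=\xi+\varepsilon H$$
is a K\"ahler class on $X$.

By the projective bundle formula, the real cohomology ring of $X$ is a free module over $\R[H]/(H^{m+1})$,
with basis $1,\xi,\dots,\xi^{c-1}$. Moreover, $\prod_{l}(\xi-\alpha_l H)=0$ and $\int_X H^m\xi^{c-1}=1$.
It follows that $1,\eta,\dots,\eta^{c-1}$ is another basis, and that $\prod_l (\eta-\beta_l H)=0$. We deduce that
\begin{equation}\label{segre}
\int_X H^{m-j}\,\eta^{c-1+j}=h_j \quad \text{for every $j \in \lcro 1-c,m\rcro$.}
\end{equation}
Indeed, both sides equal $0$ for $j<0$ and $1$ for $j=0$. For $j \geq 1$, multiplying the relation
$\prod_l (\eta-\beta_l H)=0$ by $H^{m-j}\eta^{j-1}$ shows that the left-hand sides obey the recursion \eqref{rec}.

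As $i-1 \leq \min(m,c-1)$, we have $2(i-1) \leq d$, and the classes $H^u\eta^{i-1-u}$, for $u \in \lcro 0,i-1\rcro$,
form a basis of the \emph{whole} cohomology group of degree $2(i-1)$.
By the hard Lefschetz theorem \cite[Theorem 6.25]{Voisin} and Poincar\'e duality, the bilinear form
$$(x,y) \longmapsto \int_X x\,y\,\eta^{d-2(i-1)}$$
is non-degenerate on that group. By \eqref{segre}, its matrix in our basis is $(h_{m-u-v})_{0 \leq u,v \leq i-1}$.
Reversing the order of the columns gives $(h_{a-u+v})$, whose determinant is $s_{(a^i)}$. Therefore $s_{(a^i)} \neq 0$.

This holds for every real $\varepsilon>0$. Now, $s_{(a^i)}$ is a real polynomial in $\varepsilon$.
Its leading coefficient is the value of the same Schur polynomial at $(1,\dots,1) \in \R^c$, which is positive because $i \leq c$.
Having no root in $(0,+\infty)$, this polynomial is positive there. Thus
\begin{equation}\label{rect}
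s_{(a^i)}>0 \quad \text{for all $i \in \lcro 1,c\rcro$ and $a \in \lcro 0,N+1-i\rcro$.}
\end{equation}

To reach the other partitions, we use Fekete's lemma (see \cite[Section 2.1]{Pinkus}):
\emph{in a real matrix with $i$ rows and at least $i$ columns, if all the minors of order $i-1$ taken in the first $i-1$ rows are positive,
and all the minors of order $i$ taken in consecutive columns are positive, then all the minors of order $i$ are positive.}

For $i \in \lcro 1,c\rcro$, let $B_i:=(h_{j-u+1})$, with rows indexed by $u \in \lcro 1,i\rcro$ and columns by $j \in \lcro 0,N\rcro$.
By \eqref{JT}, its minors of order $i$ in consecutive columns are the numbers in \eqref{rect}.
Since the first $i-1$ rows of $B_i$ form $B_{i-1}$, an induction on $i$ shows that all the minors of order $i$ of $B_i$ are positive.
By \eqref{JT} again, these minors are precisely the numbers $s_\lambda$ of the statement.
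\end{proof}

\begin{proof}[Proof of Theorem \ref{sector}]
Let $\varepsilon>0$, and keep the above notation. Proposition \ref{positive}, applied with $i=c$, gives $e_c=s_{(1^c)}>0$.
Applied with $i=c-1$, it shows that the other assumption of Lemma \ref{schoenberg} holds for $a=N+2-c$. Hence
$$\forall l \in \lcro 1,c\rcro, \quad |\arg(\alpha_l+\varepsilon)| \leq \frac{(c-1)\,\pi}{N+1},$$
and we let $\varepsilon$ tend to $0$.
\end{proof}

\noindent Theorem \ref{main} is now established.

\begin{Rem}
The angle in Theorem \ref{sector} is attained by the twisted tangent bundle $T_{\PP^N}(-1)$,
for which $c=N$ and $Q(t)=1+t+\dots+t^N$.
\end{Rem}

\begin{Rem}\label{limit}
This argument cannot work without some assumption on the coranks. Take $c=k=2$, so that $n=p=r+2$ and $N=4$.
The coefficients of $t^3$ and $t^4$ in $F$ vanish for $Q(t)=1+\frac{r}{2}\,t+\frac{r(r+1)}{12}\,t^2$.
The corresponding numbers $\alpha_1,\alpha_2$ have arguments that tend to $\pm\frac{\pi}{6}$ as $r$ grows,
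whereas Theorem \ref{sector} allows arguments up to $\frac{\pi}{5}$.
We do not know whether $\ell(n,p,r) \leq n-r+2$ holds for all $n \geq p \geq r \geq 1$.
\end{Rem}

\subsection{Proof of Theorem \ref{anychar}}

The characteristic of $\K$ is arbitrary again. Assume that $\ell(n,p,r) \geq n-r+3$.
Section \ref{reduction} applies up to and including \eqref{far}, with Chern classes taken in the Chow ring of $\PP^N$.
In particular $2 \leq c \leq N$. We only need a substitute for Proposition \ref{positive}.

Over any algebraically closed field, the Schur classes of a globally generated bundle are represented by
non-negative cycles \cite[Example 12.1.7]{Fulton}. Hence $s_\mu(\alpha_1,\dots,\alpha_c) \geq 0$ whenever $|\mu| \leq N$.
For a partition $\lambda$ with at most $c$ parts, one has \cite[Chapter I, \S 3, Example 10]{Macdonald}
$$s_\lambda(\alpha_1+\varepsilon,\dots,\alpha_c+\varepsilon)
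=\sum_{\mu \subset \lambda} d_{\lambda\mu}\,\varepsilon^{|\lambda|-|\mu|}\,s_\mu(\alpha_1,\dots,\alpha_c).$$
Here the coefficients $d_{\lambda\mu}=\det\Bigl(\binom{\lambda_u+c-u}{\mu_v+c-v}\Bigr)_{1 \leq u,v \leq c}$
are non-negative, as minors of the Pascal matrix, and $d_{\lambda\emptyset}=s_\lambda(1,\dots,1)>0$.
The left-hand side is thus positive for all $\varepsilon>0$ if $|\lambda| \leq N$.

It follows that Lemma \ref{schoenberg} applies to $(\alpha_1+\varepsilon,\dots,\alpha_c+\varepsilon)$
with $a:=\lfloor N/(c-1)\rfloor$. As $a+c-1 \geq a+1 \geq \frac{N+1}{c-1}$, letting $\varepsilon$ tend to $0$ shows that
every non-zero Chern root $\alpha$ of $\calE$ satisfies
$$|\arg \alpha| \leq \frac{(c-1)^2\,\pi}{N+1}\cdot$$
Together with \eqref{far}, this gives $\pi^2(c-1)^4>N+2=k+4$, contrary to our assumption.
With Proposition \ref{examples}, this proves Theorem \ref{anychar}.

\end{document}
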